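# Smooth extension from subspaces by solving one scalar equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azagra, Fry and Keener proved that if a Banach space $X$ has separable dual, then every $C^1$ function on a closed subspace extends to a $C^1$ function on $X$. We give a short direct proof. For a Lipschitz function, the value of the extension at each point off the subspace is the unique root of a monotone scalar equation. No smooth approximation theorem and no iteration are used. The same argument proves the $C^1$ Whitney extension theorem in these spaces, and a variant preserves the Lipschitz constant up to any factor greater than $1$.

## 1. Results and previous work

Banach spaces and functions are real, and derivatives are Fréchet derivatives.

**Theorem 1** (Azagra–Fry–Keener [AFK]). *Let $X$ be a Banach space with separable dual, $Y\subset X$ a closed subspace, and $f\in C^1(Y)$. Then $f$ has an extension $F\in C^1(X)$. If $f$ is Lipschitz, one can have $\operatorname{Lip}F\le C\operatorname{Lip}f$, where $C$ depends only on $X$.*

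It costs nothing to work with arbitrary closed sets. A *Whitney jet* on a closed set $A\subset X$ consists of a function $f:A\to\mathbb R$ and a continuous map $G:A\to X^*$ such that

> **(W)** for all $a\in A$ and $\varepsilon>0$ there is a ball $B$ centred at $a$ such that $y\mapsto f(y)-G(a)(y)$ is $\varepsilon$-Lipschitz on $A\cap B$.

The jet is *$M$-Lipschitz* if $\operatorname{Lip}f\le M$ and $\|G\|\le M$ on $A$. An *extension* of the jet is a function $F\in C^1(X)$ with $F=f$ and $F'=G$ on $A$. By the mean value theorem, (W) is necessary for an extension to exist. A norm is called $C^1$ if it is $C^1$ away from $0$.

**Theorem 2.** *Let $X$ be a separable Banach space with a $C^1$ norm. Every Whitney jet on a closed subset of $X$ has an extension. An $M$-Lipschitz jet has a $14M$-Lipschitz extension.*

**Theorem 3.** *The constant $C$ in Theorem 1 and the constant $14$ in Theorem 2 can be replaced by any number greater than $1$.*

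### Previous proofs

Apart from its constant, Theorem 2 is known. It is due to Whitney [Wh] in $\mathbb R^n$ and to Jiménez-Sevilla and Sánchez-González [JS1] in infinite dimensions. The latter authors also treated some nonseparable spaces and, in [JS2], vector-valued maps. The most streamlined proof I know is that of Johanis and Zajíček [JZ], who also found a flaw in [JS2].

As explained in [JZ], the established method has four ingredients:

1. extension of Lipschitz functions;
2. uniform approximation of $1$-Lipschitz functions by $C_0$-Lipschitz $C^1$ functions, due to Fry [Fr] and Hájek–Johanis [HJ], and reproved in [AFK] with sup-partitions of unity and a smooth norm on $c_0$;
3. smooth Lipschitz partitions of unity, which glue local approximants whose errors are matched to the Lipschitz constants of the partition;
4. an infinite sequence of corrections, which turns approximate extensions into an exact one.

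Bruè, Di Marino and Stra [BDS] give a different construction for doubling sets $A$, a class that contains no infinite-dimensional subspace. Wang [Wa] obtains extensions that are analytic off $A$ in more special spaces, such as Hilbert spaces.

### What is new

The main contribution is the proof of Theorems 1 and 2, given in full in Section 2. It uses none of the four ingredients, nor the Bartle–Graves theorem used in [AFK]. One ordinary partition of unity, with no estimates, reduces the general case to the Lipschitz case.

The key is Lemma 1. It combines smooth functions into one whose derivative is *exactly* a convex combination of their derivatives. There is therefore no gluing error to estimate or correct.

Theorem 3 is a supplement, proved separately in Section 3. Remark 2 of [AFK] says that its method cannot be expected to give every $C>1$, and the later bounds depend on the approximation constant $C_0$. I do not know an earlier statement of Theorem 3 in this generality.

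The method uses separability and the order of $\mathbb R$. It does not recover the nonseparable or vector-valued results mentioned above.

Several ideas are borrowed. Using the Taylor polynomial at an almost nearest point is Whitney's idea. Upper and lower perturbations of Taylor polynomials appear in the extension formulas of [ALM, DHLL], where the norm is uniformly smooth. Implicitly defined approximants go back to Kurzweil [Ku]. Lifting $f'$ continuously to $X^*$ is taken from [AFK].

### Background used

Besides basic calculus, the implicit function theorem and the Hahn–Banach theorem, we use one classical renorming theorem [DGZ, Sections II.1–II.3]. It is the standard source of the $C^1$ norm from which [AFK] also starts.

**Renorming theorem.** *If $X^*$ is separable, then $X$ is separable and has an equivalent norm whose dual norm is locally uniformly rotund (LUR). This means that, for $p_n,p\in X^*$,*
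$$\|p_n\|\to\|p\|\ \text{ and }\ \|p_n+p\|\to2\|p\|\quad\Longrightarrow\quad\|p_n-p\|\to0 .$$
*Every norm whose dual norm is LUR is $C^1$.*

## 2. The proof

Until the proof of Theorem 1, $X$ is a separable Banach space with a $C^1$ norm. If $\varphi\in C^1[0,\infty)$ and $\varphi'(0)=0$, then $x\mapsto\varphi(\|x-z\|)$ is $C^1$ on all of $X$, and its derivative has norm $|\varphi'(\|x-z\|)|$. We use this without comment.

Put
$$\theta(s)=\frac{s^2}{1+s^2}\quad(s>0),\qquad \theta(s)=0\quad(s\le0).$$
Then $\theta\in C^1(\mathbb R)$, $0\le\theta'\le1$ and $\theta(+\infty)=1$. Each of $\theta(s)$ and $\theta'(s)$ is positive exactly when $s>0$.

### 2.1. The equation

Think of the functions $u_z$ below as upper bounds and the $l_z$ as lower bounds. They are deliberately inconsistent, so that at each point every value violates some bound. We choose the value at which the violations balance.

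**Lemma 1.** *Let $\Omega\subset X$ be open and nonempty. For each $z\in\Omega$, let $u_z,l_z\in C^1(X)$ be $K$-Lipschitz with $u_z(z)<l_z(z)$. Then there is $F\in C^1(\Omega)$ with the following property. Call $u_z$ active at $x$ if $u_z(x)<F(x)$, and call $l_z$ active at $x$ if $l_z(x)>F(x)$. At every $x\in\Omega$:*

* *some $u_z$ and some $l_w$ are active;*
* *$F'(x)$ is a countable convex combination of the derivatives at $x$ of active functions.*

*Proof.* The open sets $\{u_z<l_z\}$ cover $\Omega$. By separability, a sequence of them, $\{u_n<l_n\}$ with $n\ge1$, covers $\Omega$. On $\Omega\times\mathbb R$ define
$$\Phi(x,t)=\sum_{n\ge1}2^{-n}\theta\big(t-u_n(x)\big)-\sum_{n\ge1}2^{-n}\theta\big(l_n(x)-t\big).\tag{1}$$
Both series and their termwise derivatives converge uniformly, so $\Phi$ is $C^1$. Writing $\alpha_n=2^{-n}\theta'(t-u_n(x))$ and $\beta_n=2^{-n}\theta'(l_n(x)-t)$, we have
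$$\partial_t\Phi=\sum(\alpha_n+\beta_n),\qquad \partial_x\Phi=-\sum\big(\alpha_nu_n'(x)+\beta_nl_n'(x)\big).$$

Given $x$, choose $n$ with $u_n(x)<l_n(x)$. Every $t$ satisfies $t>u_n(x)$ or $t<l_n(x)$, so $\partial_t\Phi>0$. Also $\Phi(x,t)\to\pm1$ as $t\to\pm\infty$. Hence $\Phi(x,\cdot)$ has a unique zero $F(x)$. By the implicit function theorem, $F$ is $C^1$ and
$$F'(x)=\frac{\sum\big(\alpha_nu_n'(x)+\beta_nl_n'(x)\big)}{\sum(\alpha_n+\beta_n)},\qquad\text{with } t=F(x).$$
Only active functions have nonzero weight here. Some weight is nonzero, so one of the two sums in (1) is positive at $t=F(x)$. The two sums are equal there, so functions of both kinds are active. ∎

### 2.2. Barriers give an extension

Let $(f,G)$ be a $1$-Lipschitz Whitney jet on a closed set $A$ with $\emptyset\ne A\ne X$. Put $\Omega=X\setminus A$ and $d(z)=\operatorname{dist}(z,A)$. The letter $z$ always denotes a point of $\Omega$, so statements about $z\to a$ are vacuous when $a$ is interior to $A$.

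For $K\ge1$, a *family of $K$-barriers* consists of $K$-Lipschitz functions $U_z,L_z\in C^1(X)$, $z\in\Omega$, such that

> **(a)** $L_z\le f\le U_z$ on $A$, and $L_z(z)=U_z(z)$;
>
> **(b)** for every $a\in A$, both $U_z'(x)$ and $L_z'(x)$ tend to $G(a)$ as $(x,z)\to(a,a)$.

**Lemma 2.** *If a family of $K$-barriers exists, then for every $\delta>0$ the jet has a $(K+\delta)$-Lipschitz extension.*

*Proof.* Put $K_1=K+\delta$ and
$$g_z(x)=\delta\,\theta(\|x-z\|)-\tfrac\delta2\,\theta(d(z)),\qquad u_z=U_z+g_z,\qquad l_z=L_z-g_z .$$
The functions $u_z,l_z$ are $C^1$ and $K_1$-Lipschitz. They still satisfy (b), because $\theta'(0)=0$. Since $g_z(z)<0$, we have $u_z(z)<l_z(z)$. Define $F$ on $\Omega$ by Lemma 1, and put $F=f$ on $A$.

Fix $a\in A$, and note that $g_z(a)\ge\frac\delta2\theta(\|a-z\|)$. If $u_z$ and $l_w$ are active at $x\in\Omega$, then (a) gives
$$
\begin{aligned}
F(x)&>u_z(x)\ge f(a)+\tfrac\delta2\,\theta(\|a-z\|)-K_1\|x-a\|,\\
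F(x)&<l_w(x)\le f(a)-\tfrac\delta2\,\theta(\|a-w\|)+K_1\|x-a\|.
\end{aligned}
$$
Active functions of both kinds exist, so $|F(x)-f(a)|\le K_1\|x-a\|$. Thus $F$ is continuous on $X$. Comparing the two lines also gives
$$\theta(\|a-z\|)+\theta(\|a-w\|)\le 4K_1\|x-a\|/\delta .$$
So the indices of all functions active at $x$ tend to $a$, uniformly, as $x\to a$. By (b), the derivatives of these functions at $x$ tend uniformly to $G(a)$. Their convex combinations do too, and hence
$$F'(x)\to G(a)\qquad\text{as }x\to a,\ x\in\Omega.\tag{2}$$

Now we use an elementary observation. *If $h$ is continuous on an open convex set $B$, is $c$-Lipschitz on $B\cap A$, and has $\|h'\|\le c$ on $B\setminus A$, then $h$ is $c$-Lipschitz on $B$.* For a segment that misses $A$, this is the mean value theorem. Otherwise, cut the segment at its first and last points in $A$. Apply the Lipschitz condition to these two points, and the mean value theorem to the two outer pieces.

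By (W) and (2), for each $\varepsilon>0$ the observation applies to $h=F-G(a)$, with $c=\varepsilon$ and $B$ a small ball centred at $a$. Hence $F'(a)$ exists and equals $G(a)$. By (2) and the continuity of $G$, the map $F'$ is continuous at $a$. So $F\in C^1(X)$. The observation with $h=F$ and $B=X$ gives $\operatorname{Lip}F\le K_1$. ∎

### 2.3. Barriers exist

**Lemma 3.** *There is a family of $13$-barriers.*

*Proof.* For $z\in\Omega$, choose $a_z\in A$ with $\|z-a_z\|\le2d(z)$. Then $\|y-a_z\|\le3\|y-z\|$ for all $y\in A$. In particular, $a_z\to a$ as $z\to a\in A$. Define the Taylor polynomial and its relative error by
$$P_z(x)=f(a_z)+G(a_z)(x-a_z),\qquad e_z(y)=\frac{|f(y)-P_z(y)|}{\|y-z\|}\quad(y\in A).$$
Since the jet is $1$-Lipschitz, $e_z\le6$. If $y$ and $a_z$ lie in the ball given by (W), then $e_z(y)\le3\big(\varepsilon+\|G(a_z)-G(a)\|\big)$. Consequently, for all $a\in A$ and $\varepsilon>0$ there is $\rho>0$ such that
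$$e_z(y)\le\varepsilon\qquad\text{whenever }\|z-a\|\le\rho\text{ and }\|y-z\|\le\rho.\tag{3}$$

For $s\ge0$ put
$$m_z(s)=\sup_{y\in A}\ e_z(y)\min\Big\{1,\frac{s}{\|y-z\|}\Big\}.$$
This function is nondecreasing and $6/d(z)$-Lipschitz, with $m_z(0)=0$ and $m_z\le6$. By (3), $m_z(s)\le\max\{\varepsilon,6s/\rho\}$ when $\|z-a\|\le\rho$. Therefore
$$m_z(s)\to0\qquad\text{as }(z,s)\to(a,0).\tag{4}$$

Define
$$U_z(x)=P_z(x)+2\int_0^{\|x-z\|}m_z(s)\,ds,\qquad L_z(x)=P_z(x)-2\int_0^{\|x-z\|}m_z(s)\,ds .$$
These functions are $C^1$ and agree at $z$. Their derivatives at $x$ are at distance $2m_z(\|x-z\|)$ from $G(a_z)$. So they are $13$-Lipschitz, and (b) follows from (4) and the continuity of $G$. Finally, for $y\in A$ and $r=\|y-z\|$,
$$2\int_0^r m_z(s)\,ds\ \ge\ 2\int_0^r e_z(y)\,\frac sr\,ds=|f(y)-P_z(y)|.$$
This gives (a). ∎

### 2.4. Conclusion

*Proof of Theorem 2.* The cases $A=\emptyset$, $A=X$ and $M=0$ are trivial. For any other $M$-Lipschitz jet, divide by $M$ and apply Lemmas 3 and 2 with $\delta=1$.

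A general Whitney jet is locally Lipschitz, by (W) and the continuity of $G$. So we can cover $X$ by open balls $B(x_n,r_n)$, $n\ge1$, such that the jet is Lipschitz on each of the closed, possibly empty, sets $A_n=A\cap\overline B(x_n,2r_n)$. Let $F_n\in C^1(X)$ extend the jet restricted to $A_n$.

Take $b_n\in C^1(X)$, a function of $\|x-x_n\|$, equal to $1$ on $B(x_n,r_n)$ and to $0$ outside $B(x_n,2r_n)$. Put $\psi_n=b_n\prod_{k<n}(1-b_k)$. On $B(x_N,r_N)$ we have $\psi_n=0$ for $n>N$, and
$$\sum_{n\le N}\psi_n=1-\prod_{k\le N}(1-b_k)=1.$$
Hence $F=\sum\psi_nF_n$ is $C^1$. If $a\in A\setminus A_n$, then $\psi_n$ vanishes near $a$. So for every $a\in A$,
$$F(a)=f(a)\sum\psi_n(a)=f(a),\qquad F'(a)=G(a)\sum\psi_n(a)+f(a)\sum\psi_n'(a)=G(a).\qquad∎$$

*Proof of Theorem 1.* Renorm $X$ so that the dual norm is LUR. This changes Lipschitz constants by factors depending only on $X$. For each $q\in Y^*$, choose a Hahn–Banach extension $H(q)\in X^*$ of the same norm. If $q_n\to q$, then $\|H(q_n)\|\to\|H(q)\|$ and
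$$\|q_n+q\|\le\|H(q_n)+H(q)\|\le\|q_n\|+\|q\|.$$
Both outer terms tend to $2\|H(q)\|$, so $H(q_n)\to H(q)$ by the LUR property. Thus $G=H\circ f':Y\to X^*$ is continuous.

For $a\in Y$, the function $f-G(a)$ on $Y$ has derivative $f'(y)-f'(a)$ at $y$. So (W) follows from the mean value theorem, and $(f,G)$ is a Whitney jet on $Y$. If $f$ is $M$-Lipschitz, so is this jet. Apply Theorem 2. ∎

## 3. Supplement: almost optimal constants

Nothing in this section is needed for Theorems 1 and 2. To improve the constant, we use barriers that pass slowly from the Taylor polynomial to a cone.

*Proof of Theorem 3.* Keep the setting and notation of Sections 2.2 and 2.3. Fix $0<\eta<1$ and put $\kappa=1+\eta$. We construct $(1+4\eta)$-barriers. Lemma 2 then gives a $(1+5\eta)$-Lipschitz extension, which proves the assertion about Theorem 2.

**Step 1: the vertex of the cone.** We arrange that
$$|f(y)-P_z(z)|\le\kappa\|y-z\|\qquad\text{for all }y\in A.\tag{5}$$
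This already holds for all $z$ near any given $a\in A$. Indeed, take $\rho$ from (3) with $\varepsilon=\eta$, and let $\|z-a\|\le\eta\rho/4$. If $\|y-z\|\le\rho$, the left side of (5) is at most $(e_z(y)+1)\|y-z\|\le\kappa\|y-z\|$. If $\|y-z\|>\rho$, it is at most
$$\|y-a_z\|+\|z-a_z\|\le\|y-z\|+4d(z)\le\kappa\|y-z\|.$$

For each $z$ at which (5) fails, add a constant to $P_z$ so that $P_z(z)=\inf_{y\in A}\big(f(y)+\|y-z\|\big)$. Then (5) holds, because $f$ is $1$-Lipschitz. Define $e_z$ and $m_z$ from the new $P_z$. By (5), $e_z\le3$, and nothing has changed for $z$ in a neighbourhood of $A$. So the stated properties of $m_z$, including (4), remain true.

**Step 2: a slowly varying weight.** Put $\mu_z=\min\{1,m_z/\eta\}$ and $\lambda_z(0)=0$. For $r>0$ put
$$\lambda_z(r)=\eta\int_1^\infty\mu_z(rs)\,s^{-1-\eta}\,ds=\eta r^\eta\int_r^\infty\mu_z(s)\,s^{-1-\eta}\,ds .$$
Since $\mu_z$ is nondecreasing, the first formula gives $\mu_z\le\lambda_z\le1$. By dominated convergence, $\lambda_z(r)\to0$ as $r\to0$ with $z$ fixed, and also as $(z,r)\to(a,0)$ with $a\in A$. The second formula shows that $\lambda_z$ is $C^1$ on $(0,\infty)$, with
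$$0\le r\lambda_z'(r)=\eta\big(\lambda_z(r)-\mu_z(r)\big)\le\eta\lambda_z(r).$$

**Step 3: the barriers.** Write $r=\|x-z\|$, $\lambda=\lambda_z(r)$ and $p=G(a_z)$. Define $U_z(x)$, with the upper sign, and $L_z(x)$, with the lower sign, as
$$P_z(z)+(1-\lambda)\,p(x-z)\pm\kappa\lambda r .$$
These functions are continuous and agree at $z$. For $x\neq z$, let $\nu$ be the derivative of the norm at $x-z$. Their derivatives at $x$ are
$$(1-\lambda)p\pm\kappa\lambda\nu+\lambda_z'(r)\big(\pm\kappa r-p(x-z)\big)\nu .$$
The last term has norm at most $3\eta\lambda$. So the derivatives have norm at most $1+4\eta$ and lie within $6\lambda$ of $p$. By the limits in Step 2, $U_z$ and $L_z$ are $C^1$ also at $z$, are $(1+4\eta)$-Lipschitz, and satisfy (b).

To check (a), take $x=y\in A$. If $\lambda=1$, use (5). If $\lambda<1$, then $\mu_z(r)<1$, so $\eta\lambda\ge m_z(r)\ge e_z(y)$. Both $U_z(y)-P_z(y)$ and $P_z(y)-L_z(y)$ are then at least
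$$\lambda\big(\kappa r-|p(y-z)|\big)\ge\eta\lambda r\ge|f(y)-P_z(y)|.$$
This proves (a).

**Step 4: subspaces in the original norm.** For the assertion about Theorem 1, it remains to choose the renorming with distortion close to $1$. This is standard. Let $\|\cdot\|$ be the given norm of $X^*$, and let $|\cdot|$ be an equivalent dual LUR norm. For $\tau>0$, the equivalent norm $N(p)=(\|p\|^2+\tau|p|^2)^{1/2}$ is weak\* lower semicontinuous, so it is a dual norm. Moreover,
$$2N(p_n)^2+2N(p)^2-N(p_n+p)^2\ \ge\ \tau\big(2|p_n|^2+2|p|^2-|p_n+p|^2\big)\ \ge\ \tau\big(|p_n|-|p|\big)^2 .$$
If the left side tends to $0$, then $|p_n|\to|p|$ and $|p_n+p|\to2|p|$, so $p_n\to p$. Thus $N$ is LUR. Its distortion tends to $1$ as $\tau\to0$. ∎

## 4. Remarks

**The constant $1$ is impossible in Theorem 2.** Take $A=\{0,1\}\subset\mathbb R$, $f(x)=x$ and $G=0$. A $1$-Lipschitz extension of $f$ must equal $x$ on $[0,1]$, so its derivative cannot vanish at $0$.

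**Smooth Lipschitz approximation is a by-product.** Let $X$ be separable with a $C^1$ norm, let $h:X\to\mathbb R$ be $1$-Lipschitz, and let $\varepsilon>0$. Apply Lemma 1 with $\Omega=X$ and
$$u_z(x),\ l_z(x)=h(z)\pm\Big(\sqrt{\|x-z\|^2+\varepsilon^2}-2\varepsilon\Big).$$
Since $u_z\ge h-2\varepsilon$ and $l_z\le h+2\varepsilon$, we get a $1$-Lipschitz $F\in C^1(X)$ with $|F-h|<2\varepsilon$. This is ingredient 2 of the earlier proofs, with $C_0=1$.

**Closed convex sets.** The paper [AFK] also considers a function $f$ that is defined near a closed set $A$ and differentiable at each point of $A$, with $f'|_A$ continuous. If $A$ is convex, the mean value theorem gives (W), so Theorem 2 extends $f|_A$. Some condition on $A$ is needed. For example, take $f(x)=x^2\sin(x^{-2})$ on $\mathbb R$, with $f(0)=0$, and the closed set $A=\{f'=0\}$. The successive extreme values alternate in sign and have size of order $1/n$, at points $O(n^{-3/2})$ apart. So $f|_A$ is not Lipschitz near $0$ and has no $C^1$ extension.

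## References

[AFK] D. Azagra, R. Fry, L. Keener, *Smooth extensions of functions on separable Banach spaces*, Math. Ann. 347 (2010), 285–297; erratum, Math. Ann. 350 (2011), 497–500; arXiv:0906.2989. Numbering follows the arXiv version.

[ALM] D. Azagra, E. Le Gruyer, C. Mudarra, *Explicit formulas for $C^{1,1}$ and $C^{1,\omega}_{\rm conv}$ extensions of 1-jets in Hilbert and superreflexive spaces*, arXiv:1706.02235.

[BDS] E. Bruè, S. Di Marino, F. Stra, *Linear Lipschitz and $C^1$ extension operators through random projection*, J. Funct. Anal. 280 (2021), 108868.

[DGZ] R. Deville, G. Godefroy, V. Zizler, *Smoothness and Renormings in Banach Spaces*, Pitman Monographs and Surveys in Pure and Applied Mathematics 64, Longman, 1993.

[DHLL] A. Daniilidis, M. Haddou, E. Le Gruyer, O. Ley, *Explicit formulas for $C^{1,1}$ Glaeser–Whitney extensions of 1-fields in Hilbert spaces*, arXiv:1706.01721.

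[Fr] R. Fry, *Approximation by functions with bounded derivative on Banach spaces*, Bull. Austral. Math. Soc. 69 (2004), 125–131.

[HJ] P. Hájek, M. Johanis, *Smooth approximations*, J. Funct. Anal. 259 (2010), 561–582.

[JS1] M. Jiménez-Sevilla, L. Sánchez-González, *Smooth extension of functions on a certain class of non-separable Banach spaces*, J. Math. Anal. Appl. 378 (2011), 173–183; arXiv:1002.4147.

[JS2] M. Jiménez-Sevilla, L. Sánchez-González, *On smooth extensions of vector-valued functions defined on closed subsets of Banach spaces*, Math. Ann. 355 (2013), 1201–1219; arXiv:1112.5888.

[JZ] M. Johanis, L. Zajíček, *On $C^1$ Whitney extension theorem in Banach spaces*, arXiv:2403.14317.

[Ku] J. Kurzweil, *On approximation in real Banach spaces*, Studia Math. 14 (1954), 214–231.

[Wa] Z. Wang, *Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases*, arXiv:2611.12181.

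[Wh] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934), 63–89.
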